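\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\LL}{\mathbf L}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\var}[1]{#1\textnormal{-var}}
\newcommand{\Lip}{\textnormal{Lip}}
\newcommand{\Anti}{\operatorname{Anti}}
\newcommand{\1}[1]{\mathbf 1_{\{#1\}}}

\title{The optimal variation of semimartingale rough paths}
\author{Claude}
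\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rough path lift of a c\`adl\`ag local martingale is known to satisfy a BDG inequality in $p$-variation for $p>2$. We determine all symmetric sequence norms which can take the place of $\ell^p$ in this inequality, and find the best constant, up to a universal factor, for every norm and every moment. There is a strongest admissible norm. It is explicit, and it is strictly stronger than Taylor's exact variation for Brownian motion. For the $L^r$ norm of the $p$-variation, the best constant is of order $\sqrt{\log(p/(p-2))}+r$. In the unweighted setting this settles two questions raised by Zorin-Kranich. As an application, the pathwise theory of Marcus equations driven by general semimartingales, and its limit theorem under the UCV condition, extend to $\Lip^2$ vector fields.
\end{abstract}

\section{Introduction}

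L\'epingle's inequality~\cite{Lep} bounds the $p$-variation of a local martingale $X$ in terms of its bracket, for any $p>2$. To solve differential equations pathwise one needs such a bound for the lift $\X$, which also records the area of $X$. This was obtained by Friz--Victoir~\cite{FV08} for continuous $X$, and by Chevyrev--Friz~\cite[Thm.~4.7]{CF} in general: for $p>2$ and every convex moderate function $F$,
\begin{equation}\label{eq:CF}
\E\big[F(\|\X\|_{\var p})\big]\le C_{p,F,d}\,\E\big[F([X]_\infty^{1/2})\big].
\end{equation}
Off-diagonal estimates and versions for general martingale transforms followed in~\cite{KZK,FZK}. For martingale lifts, all of these require $p>2$.

\smallskip

The inequality is false for $p=2$, and much is known about what happens there for Brownian motion. Taylor~\cite{Tay} showed that its exact variation is measured by a function which behaves like $x^2/\log\log(1/x)$ at zero, and the same holds for its lift~\cite{Davie,FO,FV10}. By Monroe's embedding~\cite{Mon}, every real semimartingale then has finite variation in Taylor's sense, but this argument does not reach the area. For general martingales, the classical endpoint is the jump inequality of Pisier--Xu and Bourgain~\cite{PX,Bou,MSZK}, which treats one jump size at a time. The best estimates known to us as $p\downarrow2$ are those of Zorin-Kranich~\cite{ZK}. He proved L\'epingle's inequality with a constant of order $\sqrt{p/(p-2)}$, and noted that his method allows the function $x^2/(\log(1/x))^{1+\varepsilon}$. He also deduced from~\cite{Qian} that the constant is at least of order $\sqrt{\log(p/(p-2))}$, and raised the questions of whether this order and Taylor's function can be attained.

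\smallskip

Our main result answers both questions affirmatively, for the lift as well as for the path, and does so by treating all symmetric norms at once. Let $\varphi(m)=\sqrt{m\log(e/m)}$ be L\'evy's modulus of continuity. Let $\BB$ be the set of finitely supported sequences $a$ whose decreasing rearrangement satisfies
\begin{equation}\label{eq:B}
a^*_{2^k}\le 2^{-k/2}\varphi(m_k)\quad(k\ge0)\qquad\text{for some $m_k\ge0$ with }\sum_km_k\le1 .
\end{equation}
For a normalized symmetric norm $E$, put $\kappa(E)=\sup_{a\in\BB}\|a\|_E$. We show (Theorems~\ref{thm:BDG} and~\ref{thm:sharp}) that, for all $r\ge1$ and in all dimensions, the best constant in
\[
\big\|\,\|\X\|_{\var E}\big\|_{L^r}\le C\,\big\|[X]_\infty^{1/2}\big\|_{L^r}
\qquad\text{is comparable to}\qquad \kappa(E)+r ,
\]
with universal constants. For continuous local martingales it is comparable to $\kappa(E)+\sqrt r$. The upper bound holds for all convex moderate $F$.

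In particular, \eqref{eq:CF} holds for the norm $\Lambda$ whose unit ball is the convex hull of $\BB$, and it holds for another symmetric norm exactly when that norm is dominated by a multiple of $\Lambda$. The norm $\Lambda$ controls both Taylor's variation and the jump counting functions of all sizes simultaneously, and it is strictly stronger than the two combined. To our knowledge this is new even for one-dimensional Brownian motion. The relation of $\Lambda$ to Taylor's Orlicz norm is reminiscent of the Brezis--Wainger refinement~\cite{BW} of Trudinger's inequality.

\smallskip

The proof uses the successive exit times of $\X$ from small balls, as do~\cite{PX,Bou,CF,ZK}. Those works estimate the total number of exits at each scale and then add up the scales, which is where the loss occurs. We instead count the exits inside an arbitrary union of intervals and compare with the bracket accumulated there. This yields a version of L\'evy's modulus for unions of intervals (Proposition~\ref{prop:union}), from which~\eqref{eq:B} can be read off.

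\smallskip

In the last part we turn to differential equations. The results of~\cite{CF} on Marcus equations require $\Lip^\gamma$ vector fields with $\gamma>2$. Davie~\cite{Davie} observed that Taylor's regularity is enough for uniqueness at $\gamma=2$, and applied this to Brownian motion. Combining his theorem with ours, we reach $\gamma=2$ for all c\`adl\`ag semimartingales (Theorem~\ref{thm:RDE}).

\smallskip

Section~\ref{sec:prep} contains notation and elementary lemmas. The BDG inequality is proved in Section~\ref{sec:BDG} and its optimality in Section~\ref{sec:opt}. Section~\ref{sec:RDE} deals with canonical RDEs, and Section~\ref{sec:further} comments on the scope of the results.

\section{Preparatory material}\label{sec:prep}

Outside Section~\ref{sec:RDE}, the letter $C$ and the symbols $\lesssim$, $\asymp$ refer to universal constants.

\subsection{Symmetric norms}

For a finitely supported real sequence $a=(a_n)_{n\ge1}$, let $a_1^*\ge a_2^*\ge\dots$ be the decreasing rearrangement of $(|a_n|)$. A \emph{symmetric norm} $E$ is a norm on such sequences which is invariant under permutations and changes of sign, normalized by $\|(1,0,0,\dots)\|_E=1$. It is monotone in each $|a_n|$ and lies between the $\ell^\infty$ and $\ell^1$ norms.

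The function $\varphi$, with $\varphi(0)=0$, is an increasing concave bijection of $[0,1]$. For $m\in[0,1]$ and $t,y\in(0,1]$,
\begin{equation}\label{eq:phi}
\varphi(m)\ge\sqrt m,\qquad \varphi(tm)\ge\sqrt t\,\varphi(m),\qquad \varphi(m)^2\le y+m\log(1/y).
\end{equation}
The last inequality compares the concave function $\varphi^2$ with its tangent at $y$.

\begin{definition}
With $\BB$ as in~\eqref{eq:B}, let $\kappa(E)=\sup_{a\in\BB}\|a\|_E\in[1,\infty]$, and let $\|\cdot\|_\Lambda$ be the Minkowski functional of the convex hull of $\BB$.
\end{definition}

Since $\BB$ contains $(1,0,0,\dots)$ and lies in the unit ball of $\ell^\infty$, $\Lambda$ is a symmetric norm. Clearly $\kappa(\Lambda)=1$, and $\kappa(E)$ is the best constant in $\|a\|_E\le\kappa(E)\|a\|_\Lambda$. Little is lost in passing to the convex hull.

\begin{lemma}\label{lem:hull}
The convex hull of $\BB$ is contained in $4\BB$.
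\end{lemma}

\begin{proof}
Let $a$ satisfy~\eqref{eq:B} and put $m_k'=\frac14\sum_{j\le k}2^{(j-k)/2}m_j$. Since $\sum_{i\ge0}2^{-i/2}<4$, we have $\sum_k m_k'\le1$ and, by concavity,
\[
\sum_{n\le2^k}a_n^*\le\sum_{j\le k}2^{j/2}\varphi(m_j)\le4\cdot2^{k/2}\varphi(m_k')\qquad(k\ge0).
\]
The sequences which satisfy the outer inequality for some $(m_k')$ with $\sum m_k'\le1$ form a convex set, because the left side is convex in $a$ and $\varphi$ is concave. This set lies in $4\BB$.
\end{proof}

As $\varphi^{-1}(v)\asymp v^2/\log(e+1/v)$, it follows that $\|a\|_\Lambda$ is comparable to the Luxemburg norm of $(2^{k/2}a^*_{2^k})_{k\ge0}$ for the function $v^2/\log(e+1/v)$.

Define Taylor's function and the associated functional by
\[
\psi(x)=\frac{x^2}{\log\log(e^e+1/x)},\qquad \|a\|_\psi=\inf\Big\{\lambda>0:\sum_n\psi(|a_n|/\lambda)\le1\Big\}.
\]

\begin{lemma}\label{lem:norms}
\begin{enumerate}
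\item[(i)] $\|a\|_\psi+\sup_n\sqrt n\,a_n^*\lesssim\|a\|_\Lambda\lesssim\|a\|_{\ell^2}$, and the first inequality cannot be reversed.
\item[(ii)] $\kappa(\ell^p)\asymp\big(1+\log\frac p{p-2}\big)^{1/2}$ for $2<p<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a\in\BB$. Then $\sqrt n\,a_n^*\le\sqrt2$, and~\eqref{eq:phi} with $y=(k+2)^{-2}$ gives
\[
\sum_n\psi(a_n^*)\le\sum_{k}\frac{\varphi(m_k)^2}{\log\log(e^e+2^{k/2})}\lesssim\sum_k\frac{(k+2)^{-2}+m_k\log(k+2)}{\log(k+2)}\lesssim1 .
\]
Since $\psi(tx)\le t^2\psi(x)$ for $t\le1$, the first inequality follows from Lemma~\ref{lem:hull}. If $\|a\|_{\ell^2}\le1$, the choice $m_k=2^{k-1}(a^*_{2^k})^2$ shows that $a\in\sqrt2\,\BB$, which is the second inequality.

Now put $k_i=2^{2^i}$, and let $a_n=2^{-k_i/2}$ with $i\ge0$ the least index such that $n\le2^{k_i}$. Then $\sqrt n\,a_n\le1$ and $\sum_n\psi(a_n)\lesssim\sum_i2^{-i}$. But $2^{k/2}a_{2^k}=1$ for infinitely many $k$, so by Lemma~\ref{lem:hull} the truncations of $a$ are unbounded in $\Lambda$.

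(ii) Put $w=\sum_{k\ge0}2^{-k(p-2)/2}$, so that $1\le w\le2p/(p-2)$. For $a\in\BB$, using $\varphi\le1$ and~\eqref{eq:phi} with $y=1/w$,
\[
\|a\|_{\ell^p}^p\le\sum_k2^{-k(p-2)/2}\varphi(m_k)^2\le1+\log w .
\]
This gives the upper bound. For the lower bound we may assume $p\le3$. Let $M=\lfloor1/(p-2)\rfloor$, and set $a_n=2^{-k/2}\varphi(1/M)$ for $2^k\le n<2^{k+1}$ and $0\le k<M$, with all other entries zero. Then $a\in\BB$ and $\|a\|_{\ell^2}^2=\log(eM)$. By H\"older's inequality, $\|a\|_{\ell^p}\ge2^{-M(1/2-1/p)}\|a\|_{\ell^2}\ge2^{-1/4}\|a\|_{\ell^2}$.
\end{proof}

\subsection{Rough paths}

Elements of the step-two group $G^2(\R^d)$ are written $\exp(x+A)$, with $x\in\R^d$ and $A$ an antisymmetric matrix. The product is
\[
\exp(x+A)\exp(x'+A')=\exp\big(x+x'+A+A'+\Anti(x\otimes x')\big),
\]
where $\Anti$ is the antisymmetric part. Matrices carry the Hilbert--Schmidt norm, for which $\Anti$ is a contraction. Hence $\|\exp(x+A)\|=|x|\vee|A|^{1/2}$ is symmetric and subadditive. For each $d$ it is equivalent to the Carnot--Carath\'eodory norm.

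For a c\`adl\`ag path $\x$ in $G^2(\R^d)$, write $\x_{s,t}=\x_s^{-1}\x_t$ and $\Delta\x_t=\x_{t-}^{-1}\x_t$. For an interval $I$, by default $[0,\infty)$, set
\[
\|\x\|_{\var E;I}=\sup_{t_0<\dots<t_n\text{ in }I}\big\|(\|\x_{t_{i-1},t_i}\|)_{i\le n}\big\|_E .
\]
The case $E=\ell^p$ is the usual $\|\x\|_{\var p}$, and $\|\x\|_{\var\psi}$ is defined in the same way. By right-continuity the supremum may be taken over countably many partitions. Splitting the increment which straddles a time $\sigma$ gives
\begin{equation}\label{eq:split}
\|\x\|_{\var E}\le\|\x\|_{\var E;[0,\sigma)}+\|\Delta\x_\sigma\|+\|\x\|_{\var E;[\sigma,\infty)} .
\end{equation}

Filtrations satisfy the usual conditions, and semimartingales are c\`adl\`ag, $\R^d$-valued and start at zero. We write $[X]=\sum_i[X^i]$ and $\langle X\rangle=\sum_i\langle X^i\rangle$, and $X_{s,t}=X_t-X_s$. The \emph{Marcus lift} of $X$ is the c\`adl\`ag process $\X$ with increments
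\[
\X_{s,t}=\exp(X_{s,t}+A^X_{s,t}),\qquad A^X_{s,t}=\Anti\int_{(s,t]}X_{s,v-}\otimes dX_v ,
\]
the integral being It\^o's. Note that $\Delta\X_t=\exp(\Delta X_t)$, and that multiplying $X$ by $c>0$ multiplies $\|\X_{s,t}\|$ by $c$.

\begin{lemma}[Translation]\label{lem:trans}
Let $Y=L+K$, where $L$ is a semimartingale and $K$ is adapted, c\`adl\`ag and of finite variation. Then a.s.\ $\|\Y\|_{\var E;I}\le\|\LL\|_{\var E;I}+\|K\|_{\var1;I}$ for every interval $I$.
\end{lemma}

\begin{proof}
Integration by parts gives, a.s.\ for all $s<t$,
\[
A^Y_{s,t}=A^L_{s,t}+\Anti\int_{(s,t]}\big(L_{s,v-}\otimes dK_v+dK_v\otimes L_{v,t}+K_{s,v-}\otimes dK_v\big).
\]
With $o=\sup_{s\le v\le w\le t}\|\LL_{v,w}\|$ and $k=\|K\|_{\var1;[s,t]}$ we get $|A^Y_{s,t}|\le o^2+2ok+k^2$, and so $\|\Y_{s,t}\|\le o+k$. Along a partition of $I$, the numbers $o$ have $E$-norm at most $\|\LL\|_{\var E;I}$, and the numbers $k$ add up to at most $\|K\|_{\var1;I}$.
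\end{proof}

\subsection{Compensators}

We write $\tilde D$ for the compensator of an adapted process $D$ of locally integrable variation; see~\cite[Ch.~I]{JS} for this and the other standard facts used below. We say that $F:[0,\infty)\to[0,\infty)$ is \emph{convex of order $r\ge1$} if it is convex, $F(0)=0$, and $F(tx)\le t^rF(x)$ for all $t\ge1$. Every convex moderate function is of this kind for some $r$.

The next lemma is classical; its second part is the Garsia--Neveu inequality (see~\cite{LLP}). We give the proof because the constants matter.

\begin{lemma}\label{lem:comp}
Let $D$ be adapted, c\`adl\`ag, non-decreasing and locally integrable, with $D_0=0$.
\begin{enumerate}
\item[(i)] If $\Delta D\le b$, then $\PP[\tilde D_\infty>2D_\infty+2bu]\le e^{-u}$ for all $u>0$.
\item[(ii)] If $F$ is convex of order $r$, then $\E[F(\tilde D_\infty)]\le\E[F(rD_\infty)]$.
\end{enumerate}
\end{lemma}

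\begin{proof}
(i) Take $b=1$, $U=e^{-D}$ and $W=e^{\tilde D/2}$. Then $dU\le-\frac12U_-\,dD$, because $1-e^{-x}\ge x/2$ on $[0,1]$, and $dW\le\frac12W\,d\tilde D$. Hence
\[
d(UW)=W\,dU+U_-\,dW\le\tfrac12U_-W\,d(\tilde D-D).
\]
So $UW$ is dominated by a non-negative local martingale started at $1$, and $\PP[\sup UW>e^u]\le e^{-u}$.

(ii) By localization we may assume $\tilde D$ bounded. The right derivative $f$ of $F$ satisfies $xf(x)\le rF(x)$, so convexity gives $rf(x)y\le F(ry)+(r-1)F(x)$. Therefore
\[
r\,\E[F(\tilde D_\infty)]\le r\,\E\!\int f(\tilde D)\,d\tilde D=r\,\E\!\int f(\tilde D)\,dD\le\E[F(rD_\infty)]+(r-1)\E[F(\tilde D_\infty)].\qedhere
\]
\end{proof}

\section{The enhanced BDG inequality for symmetric norms}\label{sec:BDG}

This section proves the upper bound, Theorem~\ref{thm:BDG}. The new step is Proposition~\ref{prop:union}. We then remove the large jumps and conclude with Burkholder's good-$\lambda$ method~\cite{Bur}.

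\subsection{L\'evy's modulus for unions of intervals}

In this subsection $L$ is a locally square integrable martingale with lift $\LL$, and we measure time by the clock
\[
\Theta=[L]+\langle L\rangle .
\]
For $\delta>0$, let $\tau_0=0$ and $\tau_j=\inf\{t>\tau_{j-1}:\|\LL_{\tau_{j-1},t}\|>\delta\}$. Put $\xi_j=\delta^{-2}\Theta_{\tau_{j-1},\tau_j}$ if $\tau_j<\infty$, and $\xi_j=\infty$ otherwise. The following lemma says that many exits take a proportional amount of time. Arguments of this type are familiar from heat kernel estimates, see~\cite{BB}.

\begin{lemma}\label{lem:exits}
For every finite set $I\subset\{1,2,\dots\}$ and $x\ge0$,
\[
\PP\Big[\,|I|\ge16\sum_{j\in I}\xi_j+x\Big]\le e^{-x}.
\]
\end{lemma}

\begin{proof}
Fix $j$, write $\sigma=\tau_{j-1}$ and $b=\delta^2/8$, and let $\Gamma\in\FF_\sigma$ with $\Gamma\subset\{\sigma<\infty\}$. The process
\[
H_t=\mathbf 1_\Gamma\1{\sigma<t\le\tau_j}\1{\langle L\rangle_t-\langle L\rangle_\sigma\le b}
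\]
is predictable, and $M=\int H\,dL$ satisfies $\langle M\rangle_\infty\le b\mathbf 1_\Gamma$. By It\^o's isometry and Doob's inequality,
\[
\E|M_\infty|^2\le b\,\PP[\Gamma],\qquad \E|A^M_{0,\infty}|^2\le\E\int|M_-|^2\,d\langle M\rangle\le4b^2\,\PP[\Gamma].
\]
On $\Gamma\cap\{\xi_j\le1/8\}$ we have $H=1$ on $(\sigma,\tau_j]$, so $|M_\infty|\vee|A^M_{0,\infty}|^{1/2}=\|\LL_{\sigma,\tau_j}\|\ge\delta$. By Chebyshev's inequality this event has probability at most $(\frac18+\frac1{16})\PP[\Gamma]$. Thus
\[
\E[e^{-16\xi_j}\mid\FF_{\tau_{j-1}}]\le\tfrac3{16}+e^{-2}<e^{-1}.
\]
As $\xi_j$ is $\FF_{\tau_j}$-measurable, $\E\prod_{j\in I}e^{1-16\xi_j}\le1$. Markov's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:union}
Let $n\ge1$ be an integer and $m\in(0,1]$. Outside an event of probability at most $2(m/e)^n$, the following holds. If $\Theta_\infty\le1$, then every family of at most $n$ disjoint intervals $(s_i,t_i]$ with $\sum_i\Theta_{s_i,t_i}\le m$ satisfies
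\[
\sum_i\|\LL_{s_i,t_i}\|\le32\sqrt n\,\varphi(m).
\]
\end{proposition}

\begin{proof}
Put $h=\log(e/m)\ge1$ and choose $\delta^2=m/(nh)$. Then $\delta^{-2}\ge nh$ and $nh\delta=\sqrt n\,\varphi(m)$. Let $N=\lceil17\delta^{-2}\rceil\le18nh/m$. Lemma~\ref{lem:exits} with $I=\{1,\dots,N\}$ gives
\begin{equation}\label{eq:bad1}
\PP[\tau_N<\infty,\ \Theta_\infty\le1]\le e^{-nh}.
\end{equation}

Let $\mathcal I$ be the collection of subsets of $\{1,\dots,N-1\}$ which are unions of at most $n$ blocks of consecutive integers. Such a set is determined by the at most $2n$ points of $\{1,\dots,N\}$ at which its indicator changes value. Hence
\[
|\mathcal I|\le\Big(\frac{eN}{2n}\Big)^{2n}\le(9he^h)^{2n}\le e^{7nh}.
\]
By Lemma~\ref{lem:exits} with $x=8nh$, outside an event of probability $e^{-nh}$,
\begin{equation}\label{eq:bad2}
|I|\le16\sum_{j\in I}\xi_j+8nh\qquad\text{for all }I\in\mathcal I .
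\end{equation}
The two exceptional events have total probability at most $2e^{-nh}=2(m/e)^n$.

Work outside them, suppose $\Theta_\infty\le1$, and take intervals as in the statement. Let $I$ be the set of $j$ such that $(\tau_{j-1},\tau_j]$ is contained in one of the intervals. Then $I\in\mathcal I$ and $\sum_{j\in I}\xi_j\le m\delta^{-2}=nh$, so $|I|\le24nh$ by~\eqref{eq:bad2}. Consequently the intervals together contain at most $|I|+n\le25nh$ of the times $\tau_j$.

We have $\|\LL_{\tau_{j-1},t}\|\le\delta$ for $\tau_{j-1}\le t<\tau_j$, and $\|\LL_{\tau_{j-1},\tau_j}\|\le\delta+|\Delta L_{\tau_j}|$. The triangle inequality therefore gives
\[
\|\LL_{s_i,t_i}\|\le2\delta+\sum_{j:\,\tau_j\in(s_i,t_i]}\big(\delta+|\Delta L_{\tau_j}|\big).
\]
The squares of all the jumps in the intervals add up to at most $m$. Summing over $i$ and using the Cauchy--Schwarz inequality,
\[
\sum_i\|\LL_{s_i,t_i}\|\le2n\delta+25nh\delta+\sqrt{25nhm}\le32\sqrt n\,\varphi(m).\qedhere
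\]
\end{proof}

\begin{corollary}\label{cor:tail}
For every symmetric norm $E$ and $u\ge1$,
\[
\PP\big[\|\LL\|_{\var E}>C(\kappa(E)+\sqrt u),\ \Theta_\infty\le1\big]\le7e^{-u}.
\]
\end{corollary}

\begin{proof}
Rounding up, we may assume $u=2^{k_0}$ with $k_0\ge0$ an integer. Apply Proposition~\ref{prop:union} with all $n\ge u$ and all $m=2^{-i}$, $i\ge0$. The exceptional events have total probability at most $4\sum_{n\ge u}e^{-n}\le7e^{-u}$. Outside them, and on $\{\Theta_\infty\le1\}$, we obtain from~\eqref{eq:phi} that
\begin{equation}\label{eq:all}
\sum_i\|\LL_{s_i,t_i}\|\le46\sqrt n\,\varphi\Big(\sum_i\Theta_{s_i,t_i}\Big)
\end{equation}
for every $n\ge u$ and every family of at most $n$ disjoint intervals.

Take any partition. Rank its intervals so that the sizes $a_1\ge a_2\ge\dots$ of the increments decrease, and extend $a$ by zeros. By~\eqref{eq:all}, $a_1+\dots+a_u\le46\sqrt u$. So $a'_n=a_n\wedge a_u$ satisfies $\|a-a'\|_{\ell^1}\le46\sqrt u$.

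For $k\le k_0$ put $m_k=2^{k-k_0}$. Then
\[
a'_{2^k}=a_u\le46u^{-1/2}\le46\cdot2^{-k/2}\varphi(m_k).
\]
For $k>k_0$ let $m_k$ be the total $\Theta$-mass of the intervals with rank in $(2^{k-1},2^k]$. Applying~\eqref{eq:all} to these intervals, with $n=2^{k-1}$,
\[
a'_{2^k}\le46\cdot2^{-(k-1)/2}\varphi(m_k).
\]
Since $\sum_km_k\le3$ and $\varphi(m)\le\sqrt3\,\varphi(m/3)$, we conclude that $a'\in46\sqrt6\,\BB$. Hence $\|a\|_E\le46\sqrt6\,\kappa(E)+46\sqrt u$.
\end{proof}

\subsection{Large jumps}

We now replace $\Theta$ by the optional bracket. Cutting the jumps at the level $u^{-1/2}$ keeps the contributions of $\kappa(E)$ and $u$ additive.

\begin{lemma}\label{lem:tail}
There is a universal $C_1\ge1$ with the following property. Let $Y$ be a local martingale and $J^Y_t=\sum_{s\le t}|\Delta Y_s|\1{|\Delta Y_s|>1}$. For every symmetric norm $E$ and $u\ge1$,
\[
\PP\big[\|\Y\|_{\var E}>C_1(\kappa(E)+u),\ [Y]_\infty\le1,\ \tilde J^Y_\infty\le u\big]\le9e^{-u}.
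\]
\end{lemma}

\begin{proof}
Put $\eta=u^{-1/2}$ and
\[
P_t=\sum_{s\le t}\Delta Y_s\1{|\Delta Y_s|>\eta},\qquad Q=[Y-P],\qquad R_t=\sum_{s\le t}|\Delta Y_s|\1{\eta<|\Delta Y_s|\le1}.
\]
The process $P$ has locally integrable variation. Let $K=P-\tilde P$ and $L=Y-K$. Then $L$ is a local martingale with jumps at most $2\eta$, and $Y-P=L-\tilde P$. Since $\tilde P$ is predictable and of finite variation, $\sum_i[L^i,\tilde P^i]$ is a local martingale. It follows that $\tilde Q=\langle L\rangle+[\tilde P]$. Also $[L]\le2Q+2[\tilde P]$. Therefore
\[
\Theta=[L]+\langle L\rangle\le2Q+2\tilde Q,\qquad \|K\|_{\var1}\le R_\infty+\tilde R_\infty+J^Y_\infty+\tilde J^Y_\infty .
\]

Suppose that $[Y]_\infty\le1$ and $\tilde J^Y_\infty\le u$. Then $Q_\infty\le1$, $R_\infty\le1/\eta=\sqrt u$ and $J^Y_\infty=0$. We have $\Delta Q\le1/u$ and $\Delta R\le1$. So by Lemma~\ref{lem:comp}(i), outside an event of probability $2e^{-u}$, we also have $\tilde Q_\infty\le4$ and $\tilde R_\infty\le4u$. In that case $\Theta_\infty\le10$ and $\|K\|_{\var1}\le6u$. It remains to apply Corollary~\ref{cor:tail} to $L/4$, and then Lemma~\ref{lem:trans}.
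\end{proof}

\subsection{The inequality}

\begin{theorem}[Enhanced BDG inequality]\label{thm:BDG}
There is a universal constant $C$ such that, for every symmetric norm $E$ with $\kappa(E)<\infty$, every $F$ convex of order $r$, every $d\ge1$ and every $\R^d$-valued local martingale $X$,
\[
\E\big[F(\|\X\|_{\var E})\big]\le\E\Big[F\Big(C\big(\kappa(E)+r\big)[X]_\infty^{1/2}\Big)\Big].
\]
If $X$ is continuous, then $\kappa(E)+r$ can be replaced by $\kappa(E)+\sqrt r$.
\end{theorem}

\begin{proof}
Write $Z=\|\X\|_{\var E}$ and $S=[X]^{1/2}$. Following Davis~\cite{Davis}, consider
\[
J_t=\sum_{s\le t}|\Delta X_s|\1{|\Delta X_s|>S_{s-}} .
\]
At each jump counted here, $S_{s-}\le S_s/\sqrt2$, so that $|\Delta X_s|\le S_s\le4\Delta S_s$. Thus $J\le4S$, and in particular $J$ is locally integrable. Set
\[
u=4r,\qquad\varepsilon^{-1}=C_1(\kappa(E)+u),\qquad H=S_\infty\vee(\tilde J_\infty/u).
\]
We claim that
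\begin{equation}\label{eq:good}
\PP[Z>3\lambda,\ H\le\varepsilon\lambda]\le9e^{-u}\,\PP[Z>\lambda]\qquad(\lambda>0).
\end{equation}

Define the stopping times
\[
\sigma=\inf\{t:\|\X\|_{\var E;[0,t]}>\lambda\},\qquad\rho=\inf\{t:S_t>\varepsilon\lambda\}.
\]
Then $\{\sigma<\infty\}=\{Z>\lambda\}$, and we may assume that this event has positive probability. Conditionally on it,
\[
Y_t=(\varepsilon\lambda)^{-1}\big(X_{(\sigma+t)\wedge\rho}-X_{\sigma\wedge\rho}\big)
\]
is a local martingale for $(\FF_{\sigma+t})_{t\ge0}$. A jump of $Y$ larger than $1$ comes from a time $s\le\rho$ with $|\Delta X_s|>\varepsilon\lambda\ge S_{s-}$, so it is counted in $J$. Hence $\tilde J^Y_\infty\le\tilde J_\infty/(\varepsilon\lambda)$.

On the event on the left of~\eqref{eq:good} we have $\sigma<\infty=\rho$, $[Y]_\infty\le1$ and $\tilde J^Y_\infty\le u$. Moreover $\|\X\|_{\var E;[0,\sigma)}\le\lambda$ and $|\Delta X_\sigma|\le\lambda$, so~\eqref{eq:split} gives $\|\Y\|_{\var E}>1/\varepsilon$. Thus~\eqref{eq:good} follows from Lemma~\ref{lem:tail}.

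Inequality~\eqref{eq:good} remains true for $Z\wedge M$, for any constant $M$. Integrating it against $dF(\lambda)$,
\[
\E\big[F\big(\tfrac13(Z\wedge M)\big)\big]\le9e^{-4r}3^r\,\E\big[F\big(\tfrac13(Z\wedge M)\big)\big]+\E[F(H/\varepsilon)].
\]
As $9e^{-4r}3^r\le\frac12$, we may absorb the first term and let $M\to\infty$. By Lemma~\ref{lem:comp}(ii) and $rJ_\infty\le uS_\infty$, we have $\E[F(H/\varepsilon)]\le2\E[F(S_\infty/\varepsilon)]$. Altogether,
\[
\E[F(Z/3)]\le4\,\E[F(S_\infty/\varepsilon)]\le\E[F(4S_\infty/\varepsilon)].
\]
Applying this to $3X$ proves the first assertion.

If $X$ is continuous, then $J=0$ and the clock of $Y$ is $2[Y]$. We may then use Corollary~\ref{cor:tail}, applied to $Y/2$, in place of Lemma~\ref{lem:tail}. This allows $\varepsilon^{-1}=C(\kappa(E)+\sqrt u)$.
\end{proof}

Let $N_\lambda(\X)$ be the largest number of non-overlapping intervals on which the increment of $\X$ has size at least $\lambda$.

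\begin{corollary}[Endpoint estimates]\label{cor:end}
For every convex moderate $F$ there are $c_F,C_F>0$, independent of $d$, such that every local martingale satisfies
\[
c_F\,\E\big[F([X]_\infty^{1/2})\big]\le\E[F(Z)]\le C_F\,\E\big[F([X]_\infty^{1/2})\big],
\]
where $Z$ is any one of $\|\X\|_{\var\Lambda}$, $\|\X\|_{\var\psi}$ and $\sup_{\lambda>0}\lambda N_\lambda(\X)^{1/2}$. For every semimartingale, these three quantities are a.s.\ finite on bounded intervals.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:BDG} for $E=\Lambda$, together with Lemma~\ref{lem:norms}(i). The lower bound is the classical BDG inequality for Hilbert space valued martingales, since $Z\gtrsim\sup_t|X_t|$. A semimartingale is the sum of a local martingale with bounded jumps and a process of finite variation. So the last claim follows by localization and Lemma~\ref{lem:trans}.
\end{proof}

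\section{Optimality}\label{sec:opt}

We show that a one-dimensional Brownian motion $B$ realizes every element of $\BB$ among its increments, up to a fixed factor. For an interval $I$, let $B(I)$ be the increment of $B$ over $I$.

\begin{proposition}\label{prop:lower}
Let $a\in\BB$. With probability at least $1/2$, there are non-overlapping intervals $I_n\subset[0,1]$ such that $|B(I_n)|\ge a_n^*/80$ whenever $a_n^*>0$.
\end{proposition}

\begin{proof}
Let $(m_k)$ be as in~\eqref{eq:B} and put $\mu_k=\frac12\sum_{i\ge k}2^{k-i}m_{2i}$. Then
\[
\sum_k\mu_k\le1,\qquad\mu_{k+1}\le2\mu_k,\qquad a^*_{4^k}\le\sqrt2\,2^{-k}\varphi(\mu_k).
\]
We consider only the finitely many $k$ with $a^*_{4^k}>0$; for these $\mu_k>0$. It suffices to find, for each of them, $3\cdot4^k$ intervals with increments of size at least $a^*_{4^k}/80$, all non-overlapping. Let $\varepsilon=1/400$ and define integers $j_k$ by
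\[
\tfrac12\varepsilon\mu_k4^{-k}<2^{-j_k}\le\varepsilon\mu_k4^{-k}.
\]
They are strictly increasing, because $\mu_{k+1}\le2\mu_k$.

For a dyadic interval $I\subset[0,1]$ with halves $I'$ and $I''$, let $g_I=|I|^{-1/2}(B(I')-B(I''))$. These Haar coefficients are independent standard Gaussians. Call $I$ \emph{good} if $|I|=2^{-j_k}$ and $g_I^2\ge\log(e/\mu_k)$. For $x\ge0$,
\[
\PP[|g_I|\ge x]\ge\sqrt{2/\pi}\,e^{-(x+1)^2/2}\ge\sqrt{2/\pi}\,e^{-x^2-1}.
\]
So an interval of length $2^{-j_k}$ is good with probability at least $\mu_k/10$.

For $k=0,1,\dots$ in turn, select the leftmost $3\cdot4^k$ good intervals of length $2^{-j_k}$ among those not contained in an interval selected earlier. Stop if there are not enough. The selected intervals have total length at most $3\varepsilon<1/2$, so at step $k$ there are at least $2^{j_k-1}$ candidates. The set of candidates depends only on the coefficients of longer intervals. Given these coefficients, the number of good candidates is binomial, with mean
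\[
\nu\ge2^{j_k-1}\mu_k/10\ge20\cdot4^k .
\]
By Chebyshev's inequality it is less than $\nu/2$ with probability at most $4/\nu\le4^{-k}/5$. Hence all steps succeed with probability at least $1-4/15$.

Finally, an interval $I$ selected at step $k$ has a half on which the increment of $B$ has size at least
\[
\tfrac12|I|^{1/2}|g_I|\ge\tfrac12\sqrt{\varepsilon/2}\;2^{-k}\varphi(\mu_k)\ge\tfrac14\sqrt\varepsilon\,a^*_{4^k}=a^*_{4^k}/80 .\qedhere
\]
\end{proof}

\begin{theorem}[Best constants]\label{thm:sharp}
Let $E$ be a symmetric norm, $r\ge1$ and $d\ge1$. Let $C(E,r,d)\in(0,\infty]$ be the least constant such that
\[
\big\|\,\|\X\|_{\var E}\big\|_{L^r}\le C(E,r,d)\,\big\|[X]_\infty^{1/2}\big\|_{L^r}
\]
for all $\R^d$-valued local martingales, and let $C^{\rm cont}(E,r,d)$ be the least constant for continuous ones. Then
\[
C(E,r,d)\asymp\kappa(E)+r,\qquad C^{\rm cont}(E,r,d)\asymp\kappa(E)+\sqrt r .
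\]
In particular, for $2<p<\infty$,
\[
C(\ell^p,r,d)\asymp\sqrt{\log\tfrac p{p-2}}+r,\qquad C^{\rm cont}(\ell^p,r,d)\asymp\sqrt{\log\tfrac p{p-2}}+\sqrt r .
\]
Moreover, the lift of every semimartingale has a.s.\ finite $E$-variation on $[0,1]$ if and only if $\kappa(E)<\infty$.
\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{thm:BDG}. For the lower bounds it is enough to take $d=1$, where the area vanishes.

Let $X_t=B_{t\wedge1}$, so that $[X]_\infty=1$. By Proposition~\ref{prop:lower},
\begin{equation}\label{eq:lower}
\PP\big[\|\X\|_{\var E}\ge\|a\|_E/80\big]\ge\tfrac12\qquad\text{for every }a\in\BB .
\end{equation}
Thus both constants are at least $\kappa(E)/160$. They are also at least $\|B_1\|_{L^r}\gtrsim\sqrt r$.

Next let $X$ be a compensated Poisson process of rate one, stopped at its first jump time $T$. Then $[X]_\infty=1$ and $\|\X\|_{\var E}\ge|X_{T-}|=T$. Since $\PP[T>r]=e^{-r}$, we get $C(E,r,d)\ge r/e$.

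The case $E=\ell^p$ now follows from Lemma~\ref{lem:norms}(ii). If $\kappa(E)<\infty$, the last claim follows from Corollary~\ref{cor:end}. If $\kappa(E)=\infty$, then~\eqref{eq:lower} shows that $B$ has infinite $E$-variation on $[0,1]$ with probability at least $1/2$.
\end{proof}

\section{Canonical RDEs with $\Lip^2$ vector fields}\label{sec:RDE}

We work on $[0,T]$. Let $\Lip^2$ be the space of collections $V=(V_1,\dots,V_d)$ of bounded $C^1$ vector fields on $\R^{d'}$ whose derivatives are bounded and Lipschitz. Constants may now depend on the dimensions.

\subsection{Continuous drivers}

Let $\z$ be a continuous $G^2(\R^d)$-valued path of finite $p$-variation, $2<p<3$, with first and second levels $\z^1,\z^2$. Following~\cite{Davie}, a path $y$ solves $dy=V(y)\,d\z$ if
\[
\mathcal R_{s,t}:=y_{s,t}-V(y_s)\z^1_{s,t}-(DV\,V)(y_s)\z^2_{s,t}
\]
satisfies $|\mathcal R_{s,t}|\le\theta(\omega(t)-\omega(s))$ for some continuous increasing $\omega$ and some $\theta(x)=o(x)$. We use two known facts for $V\in\Lip^2$.

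\begin{itemize}
\item[(D1)] Solutions exist for every initial value, and each satisfies $|y_{s,t}|\le c\|\z\|_{\var p;[s,t]}$ and $|\mathcal R_{s,t}|\le c\|\z\|^3_{\var p;[s,t]}$. Here $c$ depends only on $p$ and on bounds for $\|V\|_{\Lip^2}$ and $\|\z\|_{\var p}$. See~\cite[Sec.~3]{Davie} and~\cite[Ch.~10]{FV10}.
\item[(D2)] If $\|\z\|_{\var\psi}<\infty$, the solution is unique. See~\cite[Thm.~3.6 and Remark~5]{Davie} and~\cite[Sec.~10.5]{FV10}.
\end{itemize}

Stability follows from these by the usual compactness argument.

\begin{lemma}\label{lem:stab}
Suppose that $\|\z\|_{\var\psi}<\infty$, and that the continuous paths $\z^{(n)}$ converge uniformly to $\z$ with bounded $p$-variation. Let $V^n$ be bounded in $\Lip^2$ and converge to $V$ in $C^1_{\rm loc}$, and let $y_0^n\to y_0$. Then any solutions $y^n$ for the data $(\z^{(n)},V^n,y_0^n)$ converge uniformly to the solution for $(\z,V,y_0)$.
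\end{lemma}

\begin{proof}
Fix $q\in(p,3)$. Interpolation between $\ell^p$ and $\ell^\infty$ shows that $\|\z^{(n)}\|_{\var q;[s,t]}\to\|\z\|_{\var q;[s,t]}$ uniformly in $s,t$. By (D1) with exponent $q$, the $y^n$ are equicontinuous, and every limit point satisfies $|\mathcal R_{s,t}|\le c\|\z\|^3_{\var q;[s,t]}$. It is therefore a solution, and (D2) identifies it.
\end{proof}

\subsection{Semimartingale drivers}

Let $\x$ be a c\`adl\`ag path of finite $p$-variation whose jumps have no area, that is $\Delta\x_t=\exp(\Delta x_t)$. Insert an interval of time at each jump, with summable lengths, and on it run through $\x_{t-}\exp(v\Delta x_t)$, $v\in[0,1]$. This gives a continuous path $\hat\x$. As in~\cite[Def.~3.1]{CF}, a solution of the \emph{canonical RDE} $dy=V(y)\diamond d\x$ is obtained by solving along $\hat\x$ and deleting the inserted intervals. Inserting further intervals at continuity points does not change the solutions.

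An increment of $\hat\x$ is a product of at most two pieces of jump segments and one increment of $\x$, where left limits are allowed as endpoints. Along a partition, the pieces of the segment at time $t$ have total length at most $|\Delta x_t|$. This gives $\|\hat\x\|_{\var p}\le3\|\x\|_{\var p}$. Since $\psi(x)\le x^2$ and $\psi(3x)\lesssim\psi(x)$, it also gives
\begin{equation}\label{eq:hat}
\|\x\|_{\var\psi}<\infty\ \text{ and }\ \sum_t|\Delta x_t|^2<\infty\quad\Longrightarrow\quad\|\hat\x\|_{\var\psi}<\infty .
\end{equation}

Let $\sigma_\infty$ be the Skorokhod $J_1$ metric. For the UCV condition of Kurtz--Protter we refer to~\cite[Def.~4.9]{CF}. We use it only through~\cite[Thm.~4.11]{CF}: if $(X^n)$ satisfies UCV and $X^n\to X$ for $\sigma_\infty$, in probability or in law, then $\X^n\to\X$ in the same sense, and $(\|\X^n\|_{\var p})_n$ is tight for every $p>2$.

\begin{theorem}\label{thm:RDE}
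Let $X$ be a semimartingale.
\begin{enumerate}
\item[(i)] Outside a single null set, the canonical RDE $dY=V(Y)\diamond d\X$ has a unique solution $Y(V,y_0)$ for all $V\in\Lip^2$ and all initial values $y_0$. For fixed $V$ and $y_0$, it is a.s.\ the solution of the Marcus SDE.
\item[(ii)] Let $X^n$ be semimartingales which satisfy UCV and converge to $X$ in probability for $\sigma_\infty$. Let $Y^n$ be the corresponding solutions. Then, for every $R>0$,
\[
\sup_{\|V\|_{\Lip^2}\le R}\ \sup_{y_0}\ \sigma_\infty\big(Y^n(V,y_0),Y(V,y_0)\big)\to0\quad\text{in probability}.
\]
If $X^n\to X$ only in law, then $Y^n(V,y_0)\to Y(V,y_0)$ in law for all $V\in\Lip^2$ and $y_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Corollary~\ref{cor:end} and~\eqref{eq:hat}, $\hat\X$ has a.s.\ finite $\psi$-variation. On this event (D1) and (D2) apply to all $V$ and $y_0$.

For smooth $V$ with bounded derivatives, \cite[Prop.~4.16]{CF} shows that $Y$ is adapted and solves the Marcus equation
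\begin{align*}
Y_t=y_0&+\int_0^tV(Y_{s-})\,dX_s+\frac12\int_0^t(DV\,V)(Y_s)\,d[X,X]^c_s\\
&+\sum_{s\le t}\big\{e^{V\Delta X_s}(Y_{s-})-Y_{s-}-V(Y_{s-})\Delta X_s\big\}.
\end{align*}
Here $[X,X]^c$ is the continuous part of the matrix bracket and $e^W$ is the time-one flow of $W$. For $V\in\Lip^2$, take mollifications $V^n$. By Lemma~\ref{lem:stab}, $Y(V^n,y_0)\to Y(V,y_0)$ uniformly, a.s. The integrands are uniformly bounded, and the summands are bounded by a constant times $|\Delta X_s|^2$. So dominated convergence, in its stochastic form for the first integral, shows that the equation holds for $V$. Its solution is unique because $V$ and $DV\,V$ are Lipschitz~\cite[Sec.~3]{KPP}.

(ii) We first argue deterministically. Let $\x^n\to\x$ for $\sigma_\infty$ with bounded $p$-variation, where no jump has area and all interpolated paths have finite $\psi$-variation. We claim that the supremum in (ii), formed with these drivers, tends to zero.

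If not, it stays away from zero along a subsequence, as witnessed by some $V^n$ and $y_0^n$. Translating the vector fields, we may take $y^n_0=0$. Passing to a further subsequence, $V^n\to V$ in $C^1_{\rm loc}$. After time changes which tend to the identity, $\x^n\to\x$ uniformly. Now insert the same intervals for all the paths, at the countably many times at which one of them jumps. Then $\hat\x^n\to\hat\x$ uniformly with bounded $p$-variation. By Lemma~\ref{lem:stab}, the solutions for $(\hat\x^n,V^n)$ and for $(\hat\x,V^n)$ both converge uniformly to the solution for $(\hat\x,V)$. This is a contradiction.

Let $D_n$ be the random supremum in (ii). It is measurable, since by Lemma~\ref{lem:stab} it can be taken over a countable set. Every subsequence has a further subsequence along which $\X^n\to\X$ a.s. Along it, the claim gives $D_n\1{\|\X^n\|_{\var p}\le M}\to0$ a.s.\ for every $M$. Tightness of $\|\X^n\|_{\var p}$ then yields $D_n\to0$ in probability. For convergence in law, apply the same argument to a Skorokhod representation of $\X^n\to\X$.
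\end{proof}

\begin{remark}
Part (ii) extends~\cite[Thm.~4.18]{CF} to $\gamma=2$. Because the null set in (i) and the convergence in (ii) are uniform in $V$, the vector fields may depend on the whole driving path. This is the feature which requires rough paths; for fixed $V$, Marcus equations with such coefficients are classical~\cite{KPP}. Davie~\cite[Sec.~4]{Davie} showed that almost sure uniqueness, simultaneously for all vector fields of regularity $\gamma$, fails for equations driven by Brownian motion when $\gamma<2$.
\end{remark}

\section{Beyond the Marcus lift}\label{sec:further}

Theorems~\ref{thm:BDG} and~\ref{thm:sharp} also hold for the It\^o lift, whose second level is
\[
\int_{(s,t]}X_{s,v-}\otimes dX_v=A^X_{s,t}+\tfrac12X_{s,t}^{\otimes2}-\tfrac12[X,X]_{s,t}.
\]
Indeed, the square root of its norm is at most $2\|\X_{s,t}\|+[X]_{s,t}^{1/2}$. Along any partition, the numbers $[X]_{s,t}^{1/2}$ have $\ell^2$ norm at most $[X]_\infty^{1/2}$, and $\|a\|_E\lesssim\kappa(E)\|a\|_{\ell^2}$ by Lemma~\ref{lem:norms}(i). The lower bounds involve only the first level.

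We have not treated the weighted inequalities of~\cite{ZK}, or the endpoint of the off-diagonal estimates for general martingale transforms in~\cite{FZK}.

\end{document}
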